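\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\twoMor}{{}^2\!\operatorname{Mor}}
\newcommand{\fin}{\null\hfill$\triangle$}

\title{Linearizing $(A_\infty,2)$-flow categories one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

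\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Bottman and Wehrheim that an $(A_\infty,2)$-flow category induces a linear $(A_\infty,2)$-category, and that compatibility with fiber products is preserved.
We attach a linear map of rank one to every point of every moduli space.
These maps are locally constant, and gluing two points composes their maps.
The $(A_\infty,2)$-equations then follow from a chain of three equalities, which does not distinguish between the three types of degeneration, and which also shows that the infinite sums in these equations converge.
\end{abstract}

\maketitle

\section{Introduction}

The differential of a mod 2 Morse complex is a sum over rigid flow lines,
\[
d=\sum_x\,[\alpha(x)\mapsto\beta(x)].
\]
Here $x$ runs from $\alpha(x)$ to $\beta(x)$, and $[p\mapsto q]$ is the linear map that sends the generator $p$ to $q$ and kills the other generators.
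Two summands have a nonzero composite exactly when the flow lines can be concatenated.
So $d^2$ is a sum of the same kind over broken flow lines, and it vanishes because these are the ends of arcs.

In \cite{BW}, Bottman and Wehrheim introduced $(A_\infty,2)$-flow categories and a new notion of linear $(A_\infty,2)$-category, building on flow categories \cite{CJS}, the 2-associahedra \cite{B}, and work of Bottman and Carmeli \cite{BC}.
Their main result passes from the first notion to the second.

\medskip
\noindent
{\bf Theorem \ref{thm:main} (\cite[Theorem 4.11]{BW}), paraphrased.}
{\it Counting the rigid points of an $(A_\infty,2)$-flow category produces a linear $(A_\infty,2)$-category.
If the former is compatible with fiber products for $r=1$ or for $r=2$, then so is the latter.}
\medskip

The proof in \cite{BW} defines the operations through their matrix coefficients and checks the equations one coefficient at a time.
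This has two costs:
\begin{itemize}
\item
An $(A_\infty,2)$-equation consists of three sums, in which inputs and outputs are arranged differently.
Each must be expanded twice over intermediate generators, reassembled into counts of fiber products, and reindexed.
This computation draws on two lemmas about Novikov counts and on the proof of the $A_\infty$ case.
\smallskip
\item
Compatibility with fiber products needs a second computation with coefficients.
\end{itemize}

\subsection{Linearizing before counting}

We reverse the order of the two steps in the construction: we first turn each point into a linear map, and only then add up.
A point $x$ of a moduli space has inputs $\alpha(x)$, outputs $\beta(x)$, and an energy $\cE(x)$.
We give it the \emph{weight}
\[
w(x)=T^{\cE(x)}\,[\alpha(x)\mapsto\beta(x)].
\]
Composing two weights gives the weight of the glued point if the two points can be glued, and zero otherwise.
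Thus composition of linear maps forms the fiber products for us, and the whole left-hand side of an $(A_\infty,2)$-equation is the total weight of the boundary of a 1-manifold.
There are no intermediate generators to sum over, no cases, and no need to treat $A_\infty$-categories first.
Compatibility with fiber products reduces to the fact that the weight of a tuple of points is the tensor product of their weights.

The complete argument is Lemma~\ref{lem:distributive} together with the proof of Theorem~\ref{thm:main}.
The rest of the note recalls the definitions and comments on them.
Our setting is the one in which the theorem is proved in \cite{BW}:

\medskip
\begin{center}
\fbox{\parbox{0.82\columnwidth}{\centering
We work in the $(\cC^0,\text{Morse})$-framework, over the Novikov field of $\bZ_2$.\\
Curvature is allowed, and energies may have either sign.}}
\end{center}
\medskip

\noindent
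The extension to other regularization frameworks is an expectation in \cite{BW}, and we do not address it.

\subsection{Relation to earlier work}

The theorem and the definitions are due to Bottman and Wehrheim.
Their Remark 3.8 already summarizes the three types of boundary maps in a common notation, and our Definition~\ref{def:degeneration} is modeled on it.
The geometric input is the same as theirs, namely the cancellation of ends of arcs that underlies Floer theory \cite{F}.
The principle that spans of sets give matrices, with fiber products giving matrix products, is classical; see \cite{BHW} and \cite{GKT}, where it is traced to Yoneda and B\'enabou.
Abouzaid \cite{A} treats counting in a monoidal way for multicategories of Kuranishi flow categories.
Our contribution is only the shorter proof, together with the comments on convergence and index ranges in Remarks~\ref{rmk:used} and \ref{rmk:mixed}.
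No lemma or proposition of \cite{BW} is used.

\section{Preliminaries}

The Novikov field $\Lambda$ consists of the formal sums $\sum_{E\in\bR}c_ET^E$ with $c_E\in\bZ_2$ that have finitely many nonzero terms below any given exponent.

Consider a family of monomials $u_z=T^{E_z}m_z$, where the $m_z$ are matrices of a fixed size over $\bZ_2$.
We call it \emph{summable} if $\{z\mid E_z\leq E\}$ is finite for every $E$.
Its sum is the matrix over $\Lambda$ whose coefficient of $T^E$ is the finite sum $\sum_{E_z=E}m_z$.
The terms may therefore be grouped in any way.
The resulting sum over the groups converges $T$-adically, meaning that for each $E$ only finitely many of its terms involve an exponent $\leq E$.

\begin{lemma}[Distributive law]\label{lem:distributive}
Let $*$ be a $\Lambda$-bilinear operation on matrices that takes pairs of $\bZ_2$-matrices to $\bZ_2$-matrices.
If $(u_y)$ and $(v_z)$ are summable, then so is $(u_y*v_z)$, and
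$\bigl(\sum_y u_y\bigr)*\bigl(\sum_z v_z\bigr)=\sum_{y,z}u_y*v_z$.
\end{lemma}

\begin{proof}
All exponents are at least some $-c$.
So $E_y+E_z\leq E$ forces $E_y,E_z\leq E+c$, which leaves finitely many pairs.
By the definition of multiplication in $\Lambda$, the coefficient of $T^E$ on either side is $\sum_{E_y+E_z=E}m_y*m_z$.
\end{proof}

\begin{definition}\label{def:moduli}
A \emph{manifold} is a finite disjoint union $X=\bigsqcup_n X_n$ of $\cC^0$-manifolds with boundary, where $\dim X_n=n$.
We write $X^\circ=X\setminus\partial X$.
A \emph{moduli space} is a manifold with a locally constant \emph{energy} $\cE\colon X\to\bR$ whose sublevel sets $\{\cE\leq E\}$ are compact.

A \emph{system of boundary faces} for $X$ is a family of embeddings $\varphi_\delta\colon F_\delta\to\partial X$ of manifolds such that the sets $\varphi_\delta(F_\delta^\circ)$ are open in $\partial X$, are pairwise disjoint, and have dense union.
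\fin
\end{definition}

In \cite[Definition 2.3]{BW} the family of faces is finite; we allow any index set.
In a moduli space the subsets $X_0$ and $\partial X_1$ are closed and discrete, so
\begin{equation}\label{eq:finite}
\text{$X_0$ and $\partial X_1$ meet each sublevel set of $\cE$ in finitely many points.}
\end{equation}
Like \cite{BW}, we use the standard fact that a compact 1-manifold has an even number of boundary points \cite{G}.\footnote{To see this directly, cover the manifold by finitely many closed intervals lying in charts. Their endpoints subdivide it into a finite graph, in which the boundary points have valence one and all other vertices have valence two. The sum of the valences is twice the number of edges.}

\section{$(A_\infty,2)$-flow categories}

Both notions of $(A_\infty,2)$-category are indexed by the same combinatorial data, which we recall first.
Fix a category, whose morphisms we call 1-morphisms and compose from left to right.

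\begin{definition}
Let $M_0,\ldots,M_r$ be objects, with $r\geq1$.
A \emph{block} of shape $\bn\in\bZ_{\geq0}^r$ consists of $r$ \emph{columns}, the $i$-th being a sequence $L_i^0,\ldots,L_i^{n_i}$ of 1-morphisms $M_{i-1}\to M_i$.
It has the following \emph{slots}, each labeled by a pair of parallel 1-morphisms:
\begin{itemize}
\item an \emph{input} labeled $(L_i^{k-1},L_i^k)$ for each $1\leq i\leq r$ and $1\leq k\leq n_i$;
\item one \emph{output}, labeled $(L_1^0\circ\cdots\circ L_r^0,\;L_1^{n_1}\circ\cdots\circ L_r^{n_r})$.
\end{itemize}
A \emph{collection} $\cL=(\cL^1,\ldots,\cL^a)$ is a list of $a\geq 1$ blocks on the same objects.
Its shape is $\underline\bn=(\bn^1,\ldots,\bn^a)$.
We write $I(\cL)$ and $O(\cL)$ for the sets of all inputs and all outputs of its blocks.
\fin
\end{definition}

A \emph{cutting} of a block is an ordered decomposition $\bn=\bmm^1+\cdots+\bmm^b$ in $\bZ_{\geq0}^r$, with zero summands allowed.
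Put $\bh^\ell=\bmm^1+\cdots+\bmm^\ell$.
For $1\leq\ell\leq b$, the $\ell$-th \emph{slice} is the block formed by the $L_i^k$ with $h_i^{\ell-1}\leq k\leq h_i^\ell$.
The \emph{contraction} is the single column
\[
\bigl(L_1^{h_1^\ell}\circ\cdots\circ L_r^{h_r^\ell}\bigr)_{0\leq\ell\leq b}.
\]
The slices share out the inputs of the block, and the contraction has the same output as the block.
The output of the $\ell$-th slice has the same label as the $\ell$-th input of the contraction, and we say that these two slots are \emph{joined}.

\begin{definition}\label{def:degeneration}
A \emph{degeneration} $\delta$ of $\cL$ is a choice of one of the following types.
It determines two collections $\cL'=\cL'_\delta$ and $\cL''=\cL''_\delta$.
\begin{enumerate}
\item
Choose a string $L_i^s,\ldots,L_i^{s+t}$, with $t\geq0$, in one column of one block.
This string is $\cL''$, and replacing it by the two entries $L_i^s,L_i^{s+t}$ gives $\cL'$.
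The output of $\cL''$ is joined to the new input of $\cL'$.
\smallskip
\item
Choose $t$ consecutive column positions, with $2\leq t\leq r-1$, and in the $j$-th block cut these columns into $b^j$ slices, for every $j$.
The list of all slices is $\cL''$.
Replacing these columns by their contraction in every block gives $\cL'$.
\smallskip
\item
If $r\geq2$, choose one block $\cL^j$ and cut it into $b$ slices.
Replacing $\cL^j$ by its slices gives $\cL''$, and the contraction is $\cL'$.
\end{enumerate}
In each type some outputs of $\cL''$ are joined to inputs of $\cL'$, and the remaining slots are those of $\cL$.
Writing $C$ for the set of joined slots, we thus have label-preserving identifications
\begin{equation}\label{eq:slots}
I(\cL')=A\sqcup C,\qquad O(\cL'')=C\sqcup B,\qquad
I(\cL)=A\sqcup I(\cL''),\qquad O(\cL)=O(\cL')\sqcup B .
\end{equation}
Here $B=\emptyset$ in types 1 and 2, and $A=\emptyset$ in type 3.
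\fin
\end{definition}

\begin{remark}[The number of slices]\label{rmk:range}
The range of $b$ and $b^j$ is printed as $\geq1$ in \cite[Definition 3.6]{BW} and as $\geq0$ in \cite[Definition 4.4]{BW}, while the proof there uses the same index sets on both sides.
We fix either range and use it throughout; our proof covers both.
Remark~\ref{rmk:mixed} shows that the two cannot be mixed.

With the range $\geq0$, it can happen that $\cL''$ has no blocks, and hence no slots.
We then let $\cX(\cL'')$ below be any moduli space, so that $\bmu_{\cL''}$ is a scalar.
The natural choice is the empty fiber product in the sense of \cite{B}, which is the associahedron, with energy zero.
Choosing the empty space amounts to omitting these degenerations.
\fin
\end{remark}

Suppose that each pair of parallel 1-morphisms is assigned a finite set $\twoMor(L,L')$.
For a set $S$ of slots, let $G_S$ be the product of the sets assigned to their labels.
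We write $p|_{S'}$ for the projection of $p\in G_S$ to $G_{S'}$ when $S'\subset S$.

\begin{definition}[{\cite[Definitions 3.10 and 3.12]{BW}}]\label{def:flow}
An \emph{$(A_\infty,2)$-flow category} $2\sC$ consists of:
\begin{itemize}
\item a category, and finite sets $\twoMor(L,L')$ as above;
\item for each collection $\cL$, a moduli space $\cX(\cL)$ with continuous, hence locally constant, evaluation maps $\alpha\colon\cX(\cL)\to G_{I(\cL)}$ and $\beta\colon\cX(\cL)\to G_{O(\cL)}$;
\item for each degeneration $\delta$ of $\cL$, an embedding
\[
\varphi_\delta\colon\;
F_\delta\coloneqq\bigl\{(x',x'')\in\cX(\cL')\times\cX(\cL'')\;\big|\;\alpha(x')|_C=\beta(x'')|_C\bigr\}
\longrightarrow\cX(\cL).
\]
\end{itemize}
These are subject to the following axioms, numbered as in \cite{BW}.
\begin{enumerate}
\item[\bf(ii)]
In terms of \eqref{eq:slots}, the point $x=\varphi_\delta(x',x'')$ satisfies
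\[
\alpha(x)=\bigl(\alpha(x')|_A,\,\alpha(x'')\bigr),\qquad
\beta(x)=\bigl(\beta(x'),\,\beta(x'')|_B\bigr),\qquad
\cE(x)=\cE(x')+\cE(x'').
\]
\item[\bf(iii)]
For each $\cL$, the maps $\varphi_\delta$ form a system of boundary faces for $\cX(\cL)$.
\end{enumerate}
The definition in \cite{BW} also includes forgetful maps to fiber products of 2-associahedra, an axiom (i) relating them to the $\varphi_\delta$, and an associativity axiom (iv).
Our proof does not need these.

For $r_c\in\{1,2\}$, we call $2\sC$ \emph{compatible with fiber products for $r=r_c$} if every collection with $r=r_c$ satisfies
\[
\cX(\cL)=\cX(\cL^1)\times\cdots\times\cX(\cL^a),
\]
with $\alpha$ and $\beta$ given factorwise and with $\cE$ the sum of the energies.
(This is the fiber product over the associahedron $K_{r_c}$, which is a point.)
\fin
\end{definition}

\section{Extracting linear $(A_\infty,2)$-categories}

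Now suppose instead that each $\twoMor(L,L')$ is a vector space over $\Lambda$; only finite-dimensional ones will occur.
For a set $S$ of slots, let $V_S$ be the tensor product of the spaces assigned to their labels.
There are no signs, so tensor factors can be reordered freely.
Given a degeneration $\delta$ and linear maps $f\colon V_{I(\cL')}\to V_{O(\cL')}$ and $g\colon V_{I(\cL'')}\to V_{O(\cL'')}$, we use \eqref{eq:slots} to define
\[
f\circ_\delta g\colon\quad
V_{I(\cL)}=V_A\otimes V_{I(\cL'')}
\xrightarrow{\;\id\otimes g\;}V_A\otimes V_C\otimes V_B
\xrightarrow{\;f\otimes\id\;}V_{O(\cL')}\otimes V_B=V_{O(\cL)}.
\]

\begin{definition}[{\cite[Definitions 4.4 and 4.8]{BW}}]\label{def:linear}
A \emph{linear $(A_\infty,2)$-category} consists of a category, vector spaces $\twoMor(L,L')$, and a linear map $\bmu_\cL\colon V_{I(\cL)}\to V_{O(\cL)}$ for each collection $\cL$, such that the \emph{$(A_\infty,2)$-equations}
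\begin{equation}\label{eq:equation}
\sum_{\delta}\bmu_{\cL'_\delta}\circ_\delta\bmu_{\cL''_\delta}=0
\end{equation}
hold for all $\cL$.
The sum runs over the degenerations of $\cL$.
For $r\geq2$ there are infinitely many, and we require $T$-adic convergence.

It is \emph{compatible with fiber products for $r=r_c$} if $\bmu_\cL=\bmu_{\cL^1}\otimes\cdots\otimes\bmu_{\cL^a}$ whenever $r=r_c$.
\fin
\end{definition}

In \cite{BW} the map $\bmu_\cL$ is written $\bmu^{r,a}_{\underline\bn}$, and \eqref{eq:equation} is displayed as three sums, one for each type of degeneration.
Their terms are, respectively,
\begin{gather*}
\bmu^{r,a}_{\underline\bn'}\bigl(\cdots\otimes\bmu^{1,1}_{(t)}(\cdots)\otimes\cdots\bigr),
\qquad
\bmu^{r-t+1,a}_{\underline\bn'}\bigl(\cdots\otimes\bmu^{t,\,b^1+\cdots+b^a}_{\underline\bn''}(\cdots)\otimes\cdots\bigr),
\\
\bigl(\id^{\otimes(j-1)}\otimes\bmu^{1,1}_{(b)}\otimes\id^{\otimes(a-j)}\bigr)\circ\bmu^{r,a+b-1}_{\underline\bn''},
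\end{gather*}
where $\underline\bn'$ and $\underline\bn''$ are the shapes of $\cL'$ and $\cL''$.
We can now state and prove the result.

\begin{theorem}\label{thm:main}
Let $2\sC$ be an $(A_\infty,2)$-flow category.
Then the following data form a linear $(A_\infty,2)$-category $2\sC_{\rm lin}$:
\begin{itemize}
\item The objects and 1-morphisms are those of $2\sC$.
\item Each finite set $\twoMor(L,L')$ is replaced by the $\Lambda$-vector space with this basis, so that $V_S$ has basis $G_S$.
\item The operations are
\[
\bmu_\cL\coloneqq\sum_{x\in\cX(\cL)_0}w(x),
\qquad\text{where}\quad
w(x)\coloneqq T^{\cE(x)}\,[\alpha(x)\mapsto\beta(x)]
\quad\text{for all } x\in\cX(\cL).
\]
\end{itemize}
If $2\sC$ is compatible with fiber products for $r=r_c\in\{1,2\}$, then so is $2\sC_{\rm lin}$.
\end{theorem}

The coefficient of $q$ in $\bmu_\cL(p)$ is the Novikov count of the points of $\cX(\cL)_0$ with inputs $p$ and outputs $q$.
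So these are exactly the operations of \cite[Theorem 4.11]{BW}.

\begin{proof}
Fix $\cL$ and write $X=\cX(\cL)$.
By \eqref{eq:finite}, the weights are summable over $X_0$ and over $\partial X_1$.
In particular the operations are well defined.
Put $Z_\delta=\cX(\cL'_\delta)_0\times\cX(\cL''_\delta)_0$.
We prove \eqref{eq:equation} by showing that
\[
\sum_\delta\bmu_{\cL'_\delta}\circ_\delta\bmu_{\cL''_\delta}
\;\overset{\rm(a)}{=}\;
\sum_\delta\,\sum_{z\in F_\delta\cap Z_\delta}w\bigl(\varphi_\delta(z)\bigr)
\;\overset{\rm(b)}{=}\;
\sum_{y\in\partial X_1}w(y)
\;\overset{\rm(c)}{=}\;0 .
\]

\smallskip
\noindent{\bf(a)}
For $u\in G_A$, $c,\tilde c\in G_C$ and $v\in G_B$, the composite $[(u,c)\mapsto q]\circ_\delta[p\mapsto(\tilde c,v)]$ is $[(u,p)\mapsto(q,v)]$ if $c=\tilde c$, and zero otherwise.
So axiom (ii) gives
\begin{equation}\label{eq:key}
w(x')\circ_\delta w(x'')=
\begin{cases}
w\bigl(\varphi_\delta(x',x'')\bigr)&\text{if }(x',x'')\in F_\delta,\\
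0&\text{otherwise.}
\end{cases}
\end{equation}
Summing over $Z_\delta$ and using the distributive law proves (a) for each $\delta$ separately.

\smallskip
\noindent{\bf(b)}
By axiom (iii), the maps $\varphi_\delta$ identify $\bigsqcup_\delta F_\delta^\circ$ with an open dense subset of $\partial X$.
An open dense subset has the same isolated points as the whole space.
The isolated points of $\partial X$ form $\partial X_1$.
Those of $F_\delta^\circ$ form $F_\delta\cap Z_\delta$, because $F_\delta$ is open in $\cX(\cL')\times\cX(\cL'')$.
Hence the $\varphi_\delta$ give a bijection $\bigsqcup_\delta(F_\delta\cap Z_\delta)\to\partial X_1$.
The double sum is therefore a grouping of the summable family $(w(y))_{y\in\partial X_1}$, which proves both convergence and (b).

\smallskip
\noindent{\bf(c)}
On each connected component of $X_1$, the weight and the energy are constant.
The component is thus a closed subset of a sublevel set, so it is compact and has an even number of boundary points.
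It contributes zero in characteristic 2.

\smallskip
Finally, suppose that $2\sC$ is compatible with fiber products for $r=r_c$, and let $\cL$ have $r=r_c$.
Then $X_0=\prod_j\cX(\cL^j)_0$ and $w(x^1,\ldots,x^a)=w(x^1)\otimes\cdots\otimes w(x^a)$.
The distributive law gives $\bmu_\cL=\bmu_{\cL^1}\otimes\cdots\otimes\bmu_{\cL^a}$.
\end{proof}

\begin{remark}\label{rmk:used}
\begin{enumerate}
\item[(i)]
The proof uses nothing about degenerations beyond \eqref{eq:slots}.
With $r=a=1$ it proves the corresponding statement for $A_\infty$-flow categories, \cite[Proposition 4.2]{BW}.
\item[(ii)]
In \cite[Remark 4.10(vii)]{BW}, the infinite sums in \eqref{eq:equation} are given a meaning by assuming that curvature terms have positive energy.
Step (b) shows that for $2\sC_{\rm lin}$ convergence already follows from the compactness of sublevel sets.
If only finitely many faces are nonempty, then by (a) only finitely many terms are nonzero.
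\fin
\end{enumerate}
\end{remark}

\begin{remark}\label{rmk:mixed}
The theorem would be false if the faces had $b,b^j\geq1$ while the equations had $b,b^j\geq0$.
Take the poset $0<1<2<3$ as the category, and let every $\twoMor(L,L')$ be a point.
Let $\cP$ be the collection with objects $0,2,3$ and shape $((1,0),(0,0))$, and let $\cQ$ be the one with objects $0,1,2$ and shape $((0,0))$.
Let $\cX(\cP)$ and $\cX(\cQ)$ be points of energy $1$, with arbitrary forgetful maps, and let the moduli spaces of all other collections be empty.

A degeneration with $\cL',\cL''\in\{\cP,\cQ\}$ has type 2, since the other types have a factor with $r=1$.
The first and last objects of $\cL''$ are then consecutive in $\cL'$.
This forces $\cL'=\cP$, $\cL''=\cQ$ and $(b^1,b^2)=(1,0)$.
So all faces with $b,b^j\geq1$ are empty, as are all boundaries, and axioms (i)--(iv) hold vacuously.
However, for the collection with objects $0,1,2,3$ and shape $((0,0,0),(0,0,0))$, the sum \eqref{eq:equation} with $b,b^j\geq0$ has exactly one nonzero term, namely $\bmu_\cP\circ_\delta\bmu_\cQ$.
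(The terms in which $\cL''$ has no blocks vanish because they have $\bmu_{\cL'}=0$.)
\fin
\end{remark}

\end{document}
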